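\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLM}{Claim}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}
\newtheorem{OBS}[THM]{Observation}
\theoremstyle{remark}
\newtheorem{REM}[THM]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\Katetov}{Kat\v{e}tov}
\DeclareMathOperator{\Int}{int}
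\DeclareMathOperator{\dist}{dist}

\title{Echeloned Spaces and de Groot's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The echelon of a metric space records which of any two distances is the smaller one. In 1957 de Groot showed that a compact metric space has covering dimension at most $n$ as soon as its echelon omits one finite pattern: a point together with $n+2$ further points, each closer to it than any two of them are to one another. De Groot's problem asks whether the same holds for every metric space. We show that the answer is negative for every $n\geq 3$, already for complete separable spaces.

In the opposite direction we prove that, for $n\geq 1$, a metric space omitting the pattern has dimension at most $2n-1$. Hence the answer is positive for $n=1$. The upper bound is asymptotically sharp, since our examples reach dimension at least $2n-\sqrt{8n}$. The only value for which the problem stays undecided is $n=2$.
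\end{abstract}

\maketitle

Covering dimension is defined by quantifying over all finite open covers of a space. Nevertheless, for a well-chosen metric it can be read off from configurations with a bounded number of points, and only the order of the distances in these configurations matters.

The order of distances was made into an object of its own by Gheysens, Pavlica, Pech, Pech, and Schneider \cite{GPPPS}, under the name \emph{echelon}. They showed that the echelon of a metric space which is not uniformly discrete retains its uniform structure (see \cite[Section~2]{GPPPS}). In particular, it retains the dimension. It is then natural to ask how far the finite subspaces of an echeloned space control this dimension.

The classical results on this question concern two conditions. A metric space has the \emph{de Groot property} $\GP_n$ if for all points $x,y_1,\dots,y_{n+2}$ there are indices $i\neq j$ and $l$ with
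\[
d(y_i,y_j)\leq d(x,y_l).
\]
It has the \emph{Nagata property} if, moreover, one can take $l\in\{i,j\}$. Nagata \cite{Nag64} and Ostrand \cite{Ost65b} proved that a metrizable space has dimension at most $n$ if and only if it admits a compatible metric with the Nagata property. De Groot \cite{dGr57} proved that a separable metrizable space has dimension at most $n$ if and only if it admits a compatible \emph{totally bounded} metric with $\GP_n$. Total boundedness is not a condition on finite subspaces, and the question whether it can be dropped is known as \emph{de Groot's problem}:
\begin{quote}
Does every metric space, or at least every separable one, with $\GP_n$ have covering dimension at most $n$?
\end{quote}
The problem is discussed by Nagata \cite{Nag05} and by Banakh, Repov\v{s}, and Zarichnyi \cite{BRZ10}. To the best of our knowledge it has remained open. More recently, the de Groot property has reappeared in the work of Kumari and Pestov on nearest neighbour classifiers \cite{KP24}.

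A first bound comes from the theory of metric dimension. A space with $\GP_n$ has open covers of arbitrarily small mesh in which every point lies in at most $n+1$ members. By a theorem of \Katetov\ \cite{Kat58}, its dimension is therefore at most $2n$. Such covers alone do not bound the dimension by $n$, as an example of Sitnikov shows (see \cite{Sit53}, cf.\ \cite{NR67}). However, $\GP_n$ is a more demanding condition than the existence of these covers. It restricts all scales simultaneously, and the scales are tied together by the triangle inequality.

In this paper we answer de Groot's problem in the negative. Let $\Delta(n)$ be the largest covering dimension of a metric space with $\GP_n$. We show that
\[
\max\Bigl\{\Bigl\lceil \frac{3n}{2}\Bigr\rceil-1,\ 2n-\sqrt{8n}\Bigr\}\leq \Delta(n)\leq 2n-1\qquad (n\geq 1),
\]
and that the lower bound is witnessed by complete separable spaces.

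In Section~\ref{sec_basic} we express $\GP_n$ in terms of echelons, and we give a criterion for an echelon to be induced by a metric with a prescribed topology (see Proposition~\ref{metrization}).

Section~\ref{sec_upper} contains the upper bound (see Theorem~\ref{upper}). The proof follows the scheme of \Katetov's inequality, with covers coloured in the manner of Ostrand \cite{Ost65a}. One dimension is saved by a local property of spaces with $\GP_n$.

Section~\ref{sec_layers} is concerned with a single scale. We construct graphs on a cube, with a low-dimensional set removed, that join all pairs of nearby points and have only small claws (see Proposition~\ref{existence}). We also show how to refine such a graph locally (see Proposition~\ref{cutting}).

In Section~\ref{sec_example} these graphs are arranged into a densely ordered chain, which yields the counterexamples (see Theorem~\ref{lower}). The way in which their dimension is bounded from below is taken from Sitnikov's example. Section~\ref{sec_values} collects the resulting values and states what is left open.

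Throughout, $\dim$ denotes the covering dimension, $B(x,r)$ is an open ball, and $a^+\coloneqq\max\{a,0\}$. For dimension theory we refer to \cite{Eng95}.

\section{The de Groot property of echeloned spaces}\label{sec_basic}

We start by recalling the basic notion of \cite{GPPPS}.

\begin{DEF}
An \emph{echeloned space} is a pair $\bX=(X,\leq_\bX)$, where $\leq_\bX$ is a total preorder on $X^2$ whose least class is the diagonal, and in which $(x,y)$ and $(y,x)$ are always equivalent. The preorder is called an \emph{echelon}.
\end{DEF}

A \emph{semimetric} on $X$ is a symmetric function $\phi\colon X^2\to[0,\infty)$ that vanishes exactly on the diagonal. It induces an echelon, in which pairs are compared by their $\phi$-values.

\begin{DEF}
Let $\ell\geq 2$. An \emph{$\ell$-star} in an echeloned space $\bX$ consists of points $x,y_1,\dots,y_\ell$ such that $(x,y_l)<_\bX(y_i,y_j)$ for all $l$ and all $i\neq j$.

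By a \emph{graph} on a set we mean a reflexive symmetric relation. An \emph{$\ell$-claw} in a graph consists of a point and $\ell$ pairwise non-adjacent neighbours of it.
\end{DEF}

\begin{OBS}\label{completion}
A metric space has $\GP_n$ if and only if its echelon has no $(n+2)$-star. A star is defined by finitely many strict inequalities. Hence $\GP_n$ passes to the completion. Also, $\GP_n$ implies $\GP_{n+1}$.
\end{OBS}

It is shown in \cite[Section~1]{GPPPS} that every echelon induced by a semimetric is also induced by a metric. The metric constructed there is uniformly discrete. For our purpose the topology has to be preserved, and the next proposition takes care of this.

\begin{PROP}\label{metrization}
Let $\phi\colon X^2\to[0,1]$ be a semimetric. Suppose that for every $\eta>0$ there is $\delta>0$ such that, for all $x,y,z\in X$,
\begin{equation}\label{unif}
\phi(y,z)\leq\delta\quad\Longrightarrow\quad \phi(x,z)\leq\phi(x,y)+\eta.
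\end{equation}
Then there is an increasing homeomorphism $f$ of $[0,1]$ such that $f\circ\phi$ is a metric. This metric has the same echelon and the same family of balls as $\phi$.
\end{PROP}

\begin{proof}
Let $q\coloneqq 3/4$ and $r_0\coloneqq 1$. For $l\geq 1$ put $\eta_l\coloneqq q^{l+1}r_{l-1}/2$, and choose $0<r_l\leq r_{l-1}/2$ such that \eqref{unif} holds with $\delta=r_l$ and $\eta=\eta_l$. Let $f(0)\coloneqq 0$ and $f(r_l)\coloneqq q^l$, and let $f$ be affine on each $[r_{l+1},r_l]$.

Only the triangle inequality needs a proof. Let $a\coloneqq\phi(x,y)$ and $b\coloneqq\phi(y,z)$. We may assume that $a\geq b>0$. Take $l$ with $r_{l+1}<b\leq r_l$, so that $f(a)\geq f(b)>q^{l+1}$. If $l=0$, then $f(a)+f(b)>1$, and we are done. So let $l\geq 1$. Then $\phi(x,z)\leq a+\eta_l$.

If $a\leq r_l$, then $\phi(x,z)\leq r_{l-1}$, and hence $f(\phi(x,z))\leq q^{l-1}<2q^{l+1}<f(a)+f(b)$. If $a>r_l$, we use that all slopes of $f$ on $[r_l,1]$ are at most $2/r_{l-1}$. This gives $f(\phi(x,z))\leq f(a)+q^{l+1}<f(a)+f(b)$.
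\end{proof}

\section{An upper bound for the dimension}\label{sec_upper}

In this section we prove the following.

\begin{THM}\label{upper}
Let $n\geq 1$. Every metric space with $\GP_n$ has covering dimension at most $2n-1$.
\end{THM}

No separability is assumed. For the rest of the section we fix $n\geq 1$ and a metric space $(X,d)$ with $\GP_n$.

\begin{DEF}
Let $r>0$. An \emph{$r$-system} is a family $u=(u_c)_{c\in C}$ of functions $X\to[0,1]$ such that
\begin{enumerate}[label=(\roman*)]
\item the map $x\mapsto(u_c(x))_{c\in C}$ is continuous for the supremum norm,
\item at every point at most $n+1$ of the $u_c$ are positive, and the largest value is $1$, and
\item each set $\{u_c>0\}$ has diameter at most $4r$.
\end{enumerate}
\end{DEF}

Let $C\subseteq X$ be maximal subject to having all mutual distances at least $r$. Put $f_c(x)\coloneqq(r-d(x,c))^+$ and $u_c\coloneqq f_c/\sup_{c'}f_{c'}$. By maximality the balls $B(c,r)$ cover $X$, and by $\GP_n$ no point lies in $n+2$ of them. Hence $u$ is an $r$-system with $\{u_c>0\}=B(c,r)$. We call such a system \emph{standard}.

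The next lemma says that a standard system can be made constant on small sets. Recall that a family of sets is \emph{discrete} if every point has a neighbourhood meeting at most one member.

\begin{LEM}\label{flatten}
Let $u$ be a standard $r$-system. Let $(U_\sigma)$ be a discrete family of open sets of diameter less than $r$, and let $F_\sigma\subseteq U_\sigma$ be closed. Then there is an $r$-system $\tilde u$, possibly with additional indices, that agrees with $u$ outside $\bigcup_\sigma U_\sigma$ and has exactly one positive coordinate at each point of $\bigcup_\sigma F_\sigma$.
\end{LEM}

\begin{proof}
We modify $u$ on each $U=U_\sigma$ separately. Take a continuous $\chi\colon X\to[0,1]$ that is $1$ on $F_\sigma$ and $0$ outside $U$. Put $\chi_1\coloneqq\min\{1,2\chi\}$ and $\chi_2\coloneqq(2\chi-1)^+$. Then $\chi_1=1$ wherever $\chi_2>0$.

\textbf{Case 1:} At every point of $U$ at most $n$ coordinates of $u$ are positive. Then we multiply all $u_c$ by $1-\chi_2$, and we add $\chi_1$ as a new coordinate.

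\textbf{Case 2:} Some $x\in U$ lies in $B(c,r)$ for all $c$ in a set $S\subseteq C$ of size $n+1$. Then
\begin{equation}\label{swallow}
U\subseteq\bigcup_{c\in S}B(c,r).
\end{equation}
Indeed, a point of $U$ outside these balls would form an $(n+2)$-star together with $S$ and the centre $x$. Fix $a\in S$. Replace $u_a$ by $u_a+\chi_2$, multiply $u_c$ by $1-\chi_2$ for $c\in S\setminus\{a\}$, and multiply $u_c$ by $1-\chi_1$ for $c\notin S$. Where $\chi_1<1$, the set of positive coordinates is unchanged. Where $\chi_1=1$, it is a subset of $S$, and it is non-empty by \eqref{swallow}.

In both cases, between $1$ and $n+1$ coordinates are positive at each point, and exactly one is positive on $F_\sigma$. After all modifications, the coordinate with index $c\in C$ vanishes outside $B(c,2r)$, and each new coordinate vanishes outside one $U_\sigma$. Continuity is preserved because the family is discrete. It remains to divide by the largest coordinate.
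\end{proof}

Fix distinct numbers $\lambda_1,\dots,\lambda_{2n}\in(1/2,1)$, and let $u$ be an $r$-system. The \emph{cells of colour $i$} are the sets
\[
\bigl\{x\in X\bigm| u_c(x)>\lambda_i\text{ for all }c\in S,\text{ and }u_c(x)<\lambda_i\text{ for all }c\notin S\bigr\},
\]
where $S\subseteq C$ is finite and non-empty. They are open, pairwise disjoint, and of diameter at most $4r$. The complement of their union is the \emph{$i$-th wall} $\{x\mid u_c(x)=\lambda_i\text{ for some }c\}$.

\begin{OBS}\label{walls}
At each point one coordinate equals $1$, and at most $n$ others are positive. Hence every point lies on at most $n$ walls. If it lies on $n$ walls, then $n+1$ of its coordinates exceed $1/2$. If only one coordinate is positive, then it lies on no wall.
\end{OBS}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\calW$ be a finite open cover of $X$. It suffices to find $2n$ families, each consisting of pairwise disjoint open sets, whose union covers $X$ and refines $\calW$. Put
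\[
\rho(x)\coloneqq\sup\{r\leq 1\mid B(x,r)\text{ is contained in a member of }\calW\}.
\]
This function is positive and $1$-Lipschitz. For $j\geq 1$ let $r_j\coloneqq 100^{-j}$, let $u^j$ be a standard $r_j$-system, and define
\[
A_j\coloneqq\{\rho\geq 10r_j\},\qquad H_j\coloneqq\{6r_j\leq\rho\leq 10r_j\}.
\]
For a set $\sigma$ of $n+1$ indices of $u^{j+1}$ put
\[
F_\sigma\coloneqq\bigcap_{c\in\sigma}\{u^{j+1}_c\geq 1/2\},\qquad U_\sigma\coloneqq\bigcap_{c\in\sigma}\{u^{j+1}_c>1/4\}.
\]
The sets $U_\sigma$ have diameter at most $2r_{j+1}<r_j$. They form a discrete family. Indeed, if $U_\sigma$ meets the neighbourhood $\{y\mid\|u^{j+1}(y)-u^{j+1}(x)\|_\infty<1/4\}$ of $x$, then $\sigma$ is the set of positive coordinates at $x$. We apply Lemma~\ref{flatten} to $u^j$ and to those $\sigma$ for which $F_\sigma$ meets $H_j$, and we call the result $\tilde u^j$. Note that $\tilde u^j$ agrees with $u^j$ on $\{\rho\geq 11r_j\}$. In particular, $\tilde u^{j+1}$ agrees with $u^{j+1}$ on $H_j$.

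Call a cell of $\tilde u^j$ \emph{selected} if it meets $A_j$. A selected cell lies in a member of $\calW$, and also in the closed set $\{\rho\geq 6r_j\}$. Let $P_{i,j}$ be the closure of the union of all selected cells of $\tilde u^j$ of colour $i$. The $i$-th family consists of the sets
\[
V\setminus\bigcup_{l<j}P_{i,l},\qquad\text{where $j\geq 1$ and $V$ is a selected cell of $\tilde u^j$ of colour $i$.}
\]
These sets are open and pairwise disjoint.

Suppose that a point $x$ is covered by none of the families. Let $j\geq 1$ be least with $\rho(x)\geq 6r_j$. Then $x\in A_{j+1}$, and $x\notin P_{i,l}$ for all $i$ and all $l<j$. Consequently, $x$ lies in no selected cell of $\tilde u^j$. By Observation~\ref{walls} it does lie in some cell of $\tilde u^j$, since $n<2n$. Therefore $x\notin A_j$, that is, $x\in H_j$.

Fix a colour $i$, and suppose that $x$ is not on the $i$-th wall of $\tilde u^j$. Then $x$ lies in an unselected cell of colour $i$, and so $x\notin P_{i,j}$. As $x\in A_{j+1}$ is not covered, it must be on the $i$-th wall of $\tilde u^{j+1}$.

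There are $2n$ colours, so by Observation~\ref{walls} the point $x$ lies on exactly $n$ walls of $\tilde u^j$ and on exactly $n$ walls of $\tilde u^{j+1}$. The latter implies that $x\in F_\sigma$ for some $\sigma$. But then $\tilde u^j$ has only one positive coordinate at $x$, and $x$ lies on none of its walls. This is a contradiction.
\end{proof}

\section{Layers on a cube}\label{sec_layers}

In this section and the next we fix integers $M\geq 2$ and $1\leq m\leq M$, and we put
\begin{equation}\label{parameters}
k\coloneqq 2M-m,\qquad N\coloneqq M+\Bigl\lfloor\frac{k+1-M}{m}\Bigr\rfloor=M-1+\Bigl\lfloor\frac{M+1}{m}\Bigr\rfloor .
\end{equation}
Let $I\coloneqq[0,1]^k$, with the Euclidean distance $|x-y|$. Openness, interiors, and neighbourhoods are relative to $I$. A compact subset of $I$ is called \emph{thin} if it is contained in a compact polyhedron in $I$ of dimension at most $M-1$. Finite unions of thin sets are thin.

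A fine open cover of $I$ must have a point in $k+1$ of its members. After a thin set has been removed, $M$ members per point suffice, but the cover need not have a Lebesgue number any more. We repair this by also joining nearby points close to the removed set. These additional edges create few claws, provided that their endpoints lie in many members of the cover.

\begin{DEF}\label{layer}
A \emph{layer} $\Lambda=(D,(v_c)_{c\in C},w)$ consists of a thin set $D$, called its \emph{defect}, finitely many continuous functions $v_c\colon I\setminus D\to[0,1]$, and a continuous symmetric function $w\colon(I\setminus D)^2\to[0,1]$. With the notation
\[
\tau(x)\coloneqq\{c\in C\mid v_c(x)>0\},\qquad
\psi(x,y)\coloneqq\max\Bigl\{w(x,y),\ \max_{c\in C}\min\{v_c(x),v_c(y)\}\Bigr\},
\]
the following conditions are required.
\begin{enumerate}[label=(L\arabic*), ref=(L\arabic*)]
\item\label{L1} Every $x\in I\setminus D$ satisfies $|\tau(x)|\leq M$, and has a neighbourhood on which one of the $v_c$ is identically $1$.
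\item\label{L2} There is $\epsilon>0$ such that $\psi(x,y)=1$ for all $x,y\in I\setminus D$ with $|x-y|<\epsilon$. Any such $\epsilon$ is called a \emph{gauge} of $\Lambda$.
\item\label{L3} For every $x\in I\setminus D$ there is a set $S$ with $\tau(x)\subseteq S\subseteq C$ and $|S|\leq k+1$ such that, whenever $w(x,y)>0$, we have $v_c(y)=1$ for at least $m$ indices $c\in S$.
\end{enumerate}
The \emph{graph} of $\Lambda$ is the relation $\{\psi>0\}$ on $I\setminus D$.
\end{DEF}

\begin{REM}\label{localL2}
Given \ref{L1}, condition \ref{L2} holds as soon as every point of $D$ has a neighbourhood $U$ with $\psi=1$ on $(U\setminus D)^2$. Indeed, then every point of $I$ has such a neighbourhood, and a Lebesgue number of the resulting cover is a gauge.
\end{REM}

\begin{LEM}\label{claws}
The graph of a layer has no $(N+1)$-claw.
\end{LEM}

\begin{proof}
Let $y_1,\dots,y_\ell$ be pairwise non-adjacent neighbours of $x$. Then the sets $\tau(y_i)$ are pairwise disjoint, so at most $j\coloneqq|\tau(x)|$ of them meet $\tau(x)$. For every other $i$ we have $w(x,y_i)>0$, and so $\tau(y_i)$ contains at least $m$ elements of $S\setminus\tau(x)$, with $S$ as in \ref{L3}. Hence $\ell\leq j+\lfloor(k+1-j)/m\rfloor$. The right hand side is non-decreasing in $j$, and $j\leq M$. Thus $\ell\leq N$.
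\end{proof}

Layers exist at every scale, and their defects can be kept away from any given thin set. This is where the relation $k=2M-m$ is used.

\begin{PROP}\label{existence}
Let $(O_c)_{c\in C}$ be a finite open cover of $I$, and let $\Omega$ be the set of points lying in more than $M$ of the $O_c$. Let $E$ be thin, and let $\epsilon>0$. Then there is a layer $(D,(v_c)_{c\in C},w)$ such that
\begin{enumerate}[label=(\roman*)]
\item $D\subseteq\Omega\setminus E$,
\item $\{v_c>0\}\subseteq O_c$ for all $c\in C$, and
\item $w(x,y)>0$ implies $x,y\in\Omega$ and $|x-y|<\epsilon$.
\end{enumerate}
\end{PROP}

\begin{proof}
By adding empty sets to the cover, we may assume that $|C|\geq k+2$. Let $(p_c)$ be a partition of unity with $\{p_c>0\}\subseteq O_c$. Take a fine triangulation of $I$ whose $(M-1)$-skeleton contains $E$. Choose functions $f_c$ that are affine on its simplices and satisfy $|f_c-p_c|<1/(4|C|)$. By choosing their values at the vertices in general position, we may assume the following: within a $j$-simplex, any $r$ of the $f_c$ coincide only on a convex polytope of dimension at most $j-r+1$, which is empty if this number is negative. In particular,
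\begin{itemize}
\item there is no point at which $k+2$ of the $f_c$ coincide,
\item there is no point of $E$ at which $M+1$ of them coincide, and
\item the points at which some $M-m+2$ of them coincide form a polyhedron of dimension at most $k-M+m-1=M-1$.
\end{itemize}

Write $f_{(1)}(x)\geq f_{(2)}(x)\geq\cdots$ for the values $f_c(x)$ in decreasing order. By compactness there is $0<\delta<1/(2|C|)$ such that $f_{(1)}-f_{(k+2)}>\delta$ on $I$, and $f_{(1)}-f_{(M+1)}>\delta$ on $E$. Put
\[
u_c\coloneqq\Bigl(1-\frac{f_{(1)}-f_c}{\delta}\Bigr)^+,
\]
and define $u_{(1)}\geq u_{(2)}\geq\cdots$ in the same way. Then $u_{(1)}=1$, at most $k+1$ of the $u_c$ are positive at any point, and $u_{(M+1)}=0$ on $E$. Moreover, $u_c(x)>0$ implies $f_c(x)>1/(4|C|)$, and hence $x\in O_c$. Thus $\{u_{(M+1)}>0\}\subseteq\Omega\setminus E$. Now define
\[
b\coloneqq\max\{u_{(m)},1/2\},\qquad D\coloneqq\{b=u_{(M+1)}\},\qquad
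v_c\coloneqq\min\Bigl\{1,\ \frac{2\,(u_c-u_{(M+1)})^+}{b-u_{(M+1)}}\Bigr\}\quad\text{on }I\setminus D.
\]
On $D$ we have $u_{(m)}=u_{(M+1)}\geq 1/2$, and therefore $f_{(m)}=\dots=f_{(M+1)}$. So $D$ is thin, and (i) holds. If $v_c(x)>0$, then $u_c(x)>u_{(M+1)}(x)$. This gives (ii) and $|\tau(x)|\leq M$. Furthermore, for $x\notin D$,
\begin{equation}\label{full}
u_c(x)\geq b(x)\quad\Longrightarrow\quad v_c=1\text{ on a neighbourhood of }x.
\end{equation}
Since $u_{(1)}=1\geq b$, condition \ref{L1} follows.

Let $\alpha\colon I\to[0,1]$ be continuous, equal to $1$ on a neighbourhood of the compact set $D\cap\{u_{(m)}\geq 3/4\}$, and equal to $0$ outside the open set $\{u_{(m)}>1/2\}\cap\{u_{(M+1)}>0\}$. Take $0<\epsilon'\leq\epsilon$ such that $|x-y|<\epsilon'$ implies $|u_c(x)-u_c(y)|<1/2$ for all $c$. Let $\beta\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ near $0$, and equal to $0$ on $[\epsilon',\infty)$. Put
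\[
w(x,y)\coloneqq\alpha(x)\,\alpha(y)\,\beta(|x-y|).
\]
Then (iii) holds.

For \ref{L2} we use Remark~\ref{localL2}. Let $z\in D$. If $u_{(m)}(z)\geq 3/4$, then $w=1$ on pairs near $z$. Otherwise, take $c$ with $u_c(z)=1$. Near $z$ we have $u_c>3/4>b$, and so $v_c=1$ there, outside $D$, by \eqref{full}.

For \ref{L3} let $S\coloneqq\{c\mid u_c(x)>0\}$. Then $\tau(x)\subseteq S$ and $|S|\leq k+1$. Suppose that $w(x,y)>0$. Then $b(y)=u_{(m)}(y)>1/2$, so at least $m$ indices $c$ satisfy $u_c(y)\geq b(y)$. Each of them has $v_c(y)=1$ by \eqref{full}, and belongs to $S$ by the choice of $\epsilon'$.
\end{proof}

The second construction removes all long edges at the points of a given compact set. It changes nothing outside a neighbourhood of this set. We refer to it as \emph{cutting}.

\begin{PROP}\label{cutting}
Let $\Lambda=(D,(v_c)_{c\in C},w)$ be a layer. Let $Y\subseteq O\subseteq I$, where $Y$ is compact, $O$ is open, and $D\cap O\subseteq Y$. Let $E$ be thin, and let $\epsilon>0$. Then there are a thin set $D_1\subseteq O\setminus E$ and a layer $\Lambda'$ with defect $(D\setminus O)\cup D_1$ such that, for all $x,y\in I\setminus(D\cup D_1)$,
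\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{Ca} $\psi'(x,y)>0$ implies $\psi(x,y)>0$,
\item\label{Cb} $\psi'(x,y)=\psi(x,y)$ if $x,y\notin O$, and
\item\label{Cc} $\psi'(x,y)>0$ and $x\in Y$ imply $|x-y|<\epsilon$.
\end{enumerate}
\end{PROP}

\begin{proof}
We may assume that $\epsilon$ is a gauge of $\Lambda$. Take a continuous $h\colon I\to[0,8]$ that is $0$ outside $O$ and $8$ on $Y$. Then $h=0$ on $D\setminus O$, and $h=8$ on $D\cap O$. Consider the finite open cover of $I$ that consists of
\begin{itemize}
\item the set $O_\ast\coloneqq\{h<2\}$,
\item the sets $O_c\coloneqq\{v_c>0\}\cap\{0<h<7\}$ for $c\in C$, and
\item finitely many open sets $O_a$, $a\in A$, of diameter less than $\epsilon$, whose union is $\{h>6\}$.
\end{itemize}
By \ref{L1}, the set $\Omega$ belonging to this cover is contained in $\{h<2\}\cup\{h>6\}$. Let $\Lambda^\ast=(D^\ast,v^\ast,w^\ast)$ be the layer provided by Proposition~\ref{existence}. The set $D_1\coloneqq D^\ast\cap\{h>6\}=D^\ast\cap\{h\geq 2\}$ is compact, and it lies in $O\setminus E$.

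Choose continuous functions $\chi_0,\chi_1,\chi_2\colon I\to[0,1]$ such that
\begin{align*}
\chi_0&=1\text{ on }\{h\leq 1\}, & \chi_0&=0\text{ on }\{h\geq 2\},\\
\chi_1&=1\text{ on }\{h\leq 5\}, & \chi_1&=0\text{ on }\{h\geq 6\},\\
\chi_2&=1\text{ on }\{h\geq 3\}, & \chi_2&=0\text{ on }\{h\leq 2\}.
\end{align*}
The layer $\Lambda'$ has index set $C\cup A$. For $c\in C$ and $a\in A$ we put
\begin{gather*}
v'_c\coloneqq\max\{\chi_1v_c,\ \chi_2v^\ast_c\},\qquad v'_a\coloneqq\chi_2v_a^\ast,\\
w'(x,y)\coloneqq\max\{\chi_0(x)\chi_0(y)w(x,y),\ \chi_2(x)\chi_2(y)w^\ast(x,y)\}.
\end{gather*}
Here a product is understood to be $0$ wherever one of its factors $\chi_i$ is $0$. The functions $\chi_0,\chi_1$ vanish near $D\cap O$, and $\chi_2$ vanishes near $D^\ast\setminus D_1$. Hence the new functions are continuous outside $D'\coloneqq(D\setminus O)\cup D_1$. Outside $D'$ they have the following properties.
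\begin{enumerate}[label=(\arabic*)]
\item On $\{h\leq 6\}$ we have $\tau'(x)\subseteq\tau(x)$. On $\{h<5\}$ we have $v'_c\geq v_c$ for all $c\in C$, with equality on $\{h<2\}$.
\item On $\{h>3\}$ we have $v^\ast_\ast=0$, and $v'_e\geq v^\ast_e$ for all $e\in C\cup A$, with equality on $\{h>6\}$.
\item If $w'(x,y)>0$, then either $x,y\in\{h<2\}$ and $w(x,y)>0$, or $x,y\in\{h>6\}$ and $w^\ast(x,y)>0$.
\item We have $\psi'=\psi$ on pairs from $\{h<1\}$, and $\psi'=\psi^\ast$ on pairs from $\{h>6\}$.
\end{enumerate}
Now \ref{L1} follows from (1) and (2), condition \ref{L2} from (4) and Remark~\ref{localL2}, and \ref{L3} from (1)--(3). Thus $\Lambda'$ is a layer, and (4) gives \ref{Cb}.

An edge of $\Lambda'$ that comes from an index $a\in A$, or from $w^\ast$, has length less than $\epsilon$. It is therefore an edge of $\Lambda$. Every other edge comes from $w$ or from an index $c\in C$, and $v'_c>0$ implies $v_c>0$. This proves \ref{Ca}. Finally, $\chi_0$ and all $v'_c$ with $c\in C$ vanish on $Y$, which proves \ref{Cc}.
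\end{proof}

\section{A space of large dimension with the de Groot property}\label{sec_example}

We keep the parameters from \eqref{parameters}. This section is devoted to the following result.

\begin{THM}\label{lower}
There is a subspace $X$ of $[0,1]^k$ with $\dim X\geq k-1$ whose topology is induced by a metric with $\GP_{N-1}$.
\end{THM}

Two classical theorems enter the proof.

\begin{THM}[Mazurkiewicz, see {\cite[Section~1.8]{Eng95}}]\label{mazurkiewicz}
Let $U\subseteq\RR^k$ be open and connected, and let $X\subseteq U$ satisfy $\dim X\leq k-2$. Then any two points of $U\setminus X$ lie in a continuum that is contained in $U\setminus X$.
\end{THM}

\begin{THM}[Sierpi\'nski, see {\cite[Theorem~6.1.27]{Eng89}}]\label{sierpinski}
If a continuum is the union of countably many pairwise disjoint closed sets, then at most one of these sets is non-empty.
\end{THM}

The metric will be obtained from a densely ordered chain of graphs, in which each graph stays below every later one even after a small uniform perturbation. We build the chain by repeatedly splitting a layer into two. Near its defect the two parts are not uniformly separated, and there we cut the lower part together with all layers below it. The cuts create new defects, but only close to the old one. As a result, everything that has to be removed from the cube falls into countably many disjoint compact sets.

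\subsection*{The construction}
At stage $s\geq 0$ we shall have the following data:
\begin{itemize}
\item a finite chain $T_s$, whose least element is denoted by $t_s$;
\item for each $t\in T_s$ a layer $\Lambda_t$, with defect $D_t$ and function $\psi_t$;
\item thin sets $E^{-1},E^0,\dots,E^s$, with union $E$, and pairwise disjoint compact sets $B^{-1},\dots,B^s$ with $E^g\subseteq\Int B^g$;
\item a set of \emph{recorded} triples $(a,b,c)\in T_s^3$, each with $a<c$ and $b<c$.
\end{itemize}
The chains $T_s$, the sets $E^g$, and the set of recorded triples will grow with $s$. The sets $B^g$ will shrink. The layers may change from stage to stage. We say that a triple $(a,b,c)$ \emph{holds} if, for all $x,y,z\in I\setminus E$,
\[
\psi_a(x,y)>0\ \text{ and }\ \psi_b(y,z)>0\quad\Longrightarrow\quad\psi_c(x,z)=1.
\]
The following conditions are maintained.
\begin{enumerate}[label=(I\arabic*), ref=(I\arabic*)]
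\item\label{I1} The defects $D_t$ are pairwise disjoint subsets of $E$.
\item\label{I2} If $D_t$ meets $E^g$, then $g\geq 1$ and $t\leq t_g$.
\item\label{I3} Every recorded triple holds.
\item\label{I4} If $a<c$ are consecutive in $T_s$, then $(a,b,c)$ is recorded for some $b$.
\end{enumerate}

At stage $0$ let $T_0\coloneqq\{t_0\}$. The layer $\Lambda_{t_0}$ has empty defect, a single function $v\equiv 1$, and $w\equiv 0$. Let $E^{-1}\coloneqq\{p\}$ and $E^0\coloneqq\{p'\}$ for two distinct points $p,p'\in(0,1)^k$, and let $B^{-1},B^0$ be disjoint compact neighbourhoods of them. No triple is recorded.

To pass from stage $s$ to stage $s+1$ we choose some $t\in T_s$. These choices are scheduled so that every element of $\bigcup_sT_s$ is chosen infinitely often. Write $\Lambda$, $D$, and $\psi$ for the present $\Lambda_t$, $D_t$, and $\psi_t$.

\medskip
\textbf{Step 1: Splitting.} Insert a new element $t'$ immediately below $t$. Let $\Lambda_{t'}$ be obtained from $\Lambda$ by composing all its functions with $r\mapsto(2r-1)^+$. Let the new $\Lambda_t$ be obtained from $\Lambda$ by composing them with $r\mapsto\min\{1,4r\}$. Both maps are non-decreasing and fix $0$ and $1$. Hence we obtain two layers with defect $D$, and
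\[
\psi_{t'}=(2\psi-1)^+,\qquad\psi_t=\min\{1,4\psi\}.
\]
The graph of $\Lambda_t$ has not changed, and $\psi_{t'}=\psi_t=1$ wherever $\psi=1$. So all recorded triples still hold. For every recorded triple $(a,b,t)$ we also record $(a,b,t')$, which holds as well.

\medskip
\textbf{Step 2: Cutting.} Let $a_1<\dots<a_r=t'$ be the elements below $t$. Choose open sets $O_l$ and compact sets $Y_l$ such that
\[
O_1\supseteq Y_1\supseteq O_2\supseteq\dots\supseteq O_r\supseteq Y_r,\qquad \overline{O_{l+1}}\subseteq\Int Y_l\quad(l<r),\qquad D\subseteq\Int Y_r.
\]
By \ref{I1} we can arrange that $O_1$ misses $D_a$ for all $a\notin\{t,t'\}$, and that
\begin{equation}\label{tube}
O_1\subseteq\bigcup\{\Int B^g\mid E^g\cap D\neq\emptyset\}.
\end{equation}
If $D$ is empty, then so are all these sets.

For $l=r,r-1,\dots,1$, in this order, replace $\Lambda_{a_l}$ by the result of Proposition~\ref{cutting}, applied with $Y_l$, $O_l$, the present set $E$, and a number $\epsilon_l>0$. After each application, add the new set $D_1$ to $E$ by adjoining $D_1\cap B^g$ to $E^g$ for every $g$. The number $\epsilon_l$ is taken so small that
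\begin{itemize}
\item $2\epsilon_l$ is a gauge of $\Lambda$, and of the already modified layers $\Lambda_{a_j}$ with $j>l$, and
\item $\epsilon_l\leq\dist(O_{j+1},I\setminus Y_j)$ for all $j<r$.
\end{itemize}
The defect of $\Lambda_{t'}$ no longer meets $D$, and each new set $D_1$ avoids all earlier defects. So \ref{I1} is restored. By \eqref{tube} we still have $E^g\subseteq\Int B^g$, and a new set $D_1$ meets $B^g$ only if $D$ meets $E^g$. In that case $g\geq 1$ and $a_l<t\leq t_g$. So \ref{I2} is preserved.

\begin{CLM}\label{clm_hold}
All recorded triples still hold.
\end{CLM}

\begin{proof}[Proof of the claim]
Let $(a,b,c)$ be recorded, and let $x,y,z\in I\setminus E$ satisfy $\psi_a(x,y)>0$ and $\psi_b(y,z)>0$. By Proposition~\ref{cutting}\ref{Ca} these inequalities were also true before Step~2. Hence we had $\psi_c(x,z)=1$ at that time. If $c\geq t$, then $\Lambda_c$ has not been changed, and we are done.

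So let $c=a_j$, $a=a_l$, and $b=a_{l'}$, where $l,l'<j$. If $x,z\notin O_j$, then Proposition~\ref{cutting}\ref{Cb} applies. Suppose that $x\in O_j$. Then $x\in Y_l$, and Proposition~\ref{cutting}\ref{Cc} gives $|x-y|<\epsilon_l$. It follows that $y\in Y_{j-1}\subseteq Y_{l'}$, and so $|y-z|<\epsilon_{l'}$. Thus $|x-z|<2\max\{\epsilon_l,\epsilon_{l'}\}$, which is a gauge of the modified layer $\Lambda_c$. The case $z\in O_j$ is symmetric.
\end{proof}

\begin{CLM}\label{clm_slack}
There is $\delta>0$ such that, for all $x,y,z\in I\setminus E$, the conditions $\psi_{t'}(x,y)>0$ and $|y-z|<\delta$ imply $\psi_t(x,z)=1$.
\end{CLM}

\begin{proof}[Proof of the claim]
The compact set $I\setminus\Int Y_r$ misses $D$. Hence it has a compact neighbourhood $K\subseteq I\setminus D$, and $\psi$ is uniformly continuous on $K^2$. Choose $0<\delta\leq\epsilon_r$ such that, for $x,y\in I\setminus\Int Y_r$ and $|y-z|<\delta$, we have $z\in K$ and $|\psi(x,y)-\psi(x,z)|<1/4$.

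Now let $\psi_{t'}(x,y)>0$ and $|y-z|<\delta$. If $x$ or $y$ lies in $Y_r$, then $|x-y|<\epsilon_r$ by Proposition~\ref{cutting}\ref{Cc}. Thus $|x-z|<2\epsilon_r$, and $\psi(x,z)=1$. Otherwise we use that $\psi(x,y)>1/2$, by Proposition~\ref{cutting}\ref{Ca}. This gives $\psi(x,z)>1/4$. In both cases $\psi_t(x,z)=1$.
\end{proof}

\textbf{Step 3: A new least layer.} Decrease the number $\delta$ from Claim~\ref{clm_slack} so that $\delta\leq 1/(s+1)$ and $2\delta$ is a gauge of $\Lambda_{a_1}$. Add a new least element $t_{s+1}$ to the chain. Apply Proposition~\ref{existence} to a cover by sets of diameter less than $\delta$, to the present set $E$, and to $\epsilon=\delta$. Let $\Lambda_{t_{s+1}}$ be the resulting layer, and let $E^{s+1}$ be its defect. All edges of this layer have length less than $\delta$. Hence the triples
\[
(t',t_{s+1},t)\qquad\text{and}\qquad(t_{s+1},t_{s+1},a_1)
\]
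hold, and we record them. Together with the triples recorded in Step~1, they ensure \ref{I4}.

The compact sets $E^{-1},\dots,E^{s+1}$ are pairwise disjoint. We choose pairwise disjoint compact neighbourhoods $B^{-1},\dots,B^{s+1}$ of them, where for $g\leq s$ the new $B^g$ is contained in the old one. Conditions \ref{I1}--\ref{I4} are now satisfied at stage $s+1$.

\subsection*{The limit}
Write $B^g_s$ for the set $B^g$ at stage $s$, and define
\[
Z^g\coloneqq\bigcap_{s\geq\max\{g,0\}}B^g_s,\qquad X\coloneqq I\setminus\bigcup_{g\geq-1}Z^g,\qquad T\coloneqq\bigcup_sT_s.
\]
The sets $Z^g$ are compact and pairwise disjoint. At every stage $E^g\subseteq Z^g$, so $X$ misses all defects that ever occur. The chain $T$ is countable and has a greatest but no least element. It is dense, since each of its elements is chosen infinitely often. We may thus identify $T$ with $\QQ\cap(0,1]$.

For $t\in T$, the restriction to $X$ of the graph of $\Lambda_t$ can only shrink from one stage to the next. Let $G_t$ be the intersection of these restrictions. It is a graph on $X$. The layer $\Lambda_{t_0}$ is never cut, so $G_1=X^2$.

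\begin{LEM}\label{chain}
The graphs $G_t$ have the following properties.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{G1} No $G_t$ has an $(N+1)$-claw.
\item\label{G2} If $a<c$, then $G_a\subseteq G_c$, and there is $b\in T$ such that $(x,y)\in G_a$ and $(y,z)\in G_b$ imply $(x,z)\in G_c$.
\item\label{G3} For every $\epsilon>0$ there is $t\in T$ such that all edges of $G_t$ have length less than $\epsilon$.
\item\label{G4} For all $t\in T$ and $x\in X$, the set $\{y\mid(x,y)\in G_t\}$ is a neighbourhood of $x$ in $X$.
\end{enumerate}
\end{LEM}

\begin{proof}
\ref{G1} A claw involves only finitely many non-edges. Hence a claw of $G_t$ is a claw of the graph of $\Lambda_t$ at some stage, and Lemma~\ref{claws} applies.

\ref{G2} A recorded triple $(a,b,c)$ holds at all later stages. So $(x,y)\in G_a$ and $(y,z)\in G_b$ imply $(x,z)\in G_c$. As $G_b$ is reflexive, this gives $G_a\subseteq G_c$. By \ref{I4} the graphs $G_t$ increase with $t$. For arbitrary $a<c$, pass to a stage $s$ with $a,c\in T_s$, and use the triple recorded for $c$ and its predecessor in $T_s$.

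\ref{G3} For $s\geq 1$, the edges of $G_{t_s}$ have length less than $1/s$.

\ref{G4} Let $t\in T_{s_0}$. Then $t_g<t$ for all $g>s_0$. Since $x\in X$, there is $s\geq s_0$ such that $x$ lies in the open set $U\coloneqq I\setminus\bigcup_{g\leq s_0}B^g_s$. After stage $s$, the layer $\Lambda_t$ is cut only when an element above $t$ is chosen. By \ref{I2}, the defect belonging to such an element meets $E^g$ only for $g\leq s_0$. So the corresponding set $O_1$ misses $U$, by \eqref{tube}. By Proposition~\ref{cutting}\ref{Cb}, the graph of $\Lambda_t$ on $U\cap X$ never changes after stage $s$. The assertion now follows from \ref{L2} at stage $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For $x,y\in X$ put
\[
\phi(x,y)\coloneqq\inf\{t\in T\mid(x,y)\in G_t\}.
\]
By Lemma~\ref{chain}\ref{G2}, the inequality $\phi(x,y)<t$ implies $(x,y)\in G_t$, and this in turn implies $\phi(x,y)\leq t$. By parts \ref{G3} and \ref{G4} of that lemma, $\phi$ is a semimetric, and the $\phi$-balls around any point form a neighbourhood base for the Euclidean topology of $X$.

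Next we verify \eqref{unif}. Given $\eta>0$, take rationals $0=a_0<a_1<\dots<a_r=1$ with consecutive differences less than $\eta/2$. For $1\leq i<r$ let $b_i$ be provided by Lemma~\ref{chain}\ref{G2} for $a_i<a_{i+1}$. Let $\delta>0$ be smaller than all $b_i$, and suppose that $\phi(y,z)\leq\delta$. If $a_{i-1}\leq\phi(x,y)<a_i$ for some $i<r$, then $(x,z)\in G_{a_{i+1}}$, and hence $\phi(x,z)\leq\phi(x,y)+\eta$. If $\phi(x,y)\geq a_{r-1}$, then the same inequality is trivial. By Proposition~\ref{metrization}, there is a metric $d$ that induces the topology of $X$ and has the same echelon as $\phi$.

Suppose that $x,y_1,\dots,y_{N+1}$ is a star of this echelon. Take $t\in T$ with
\[
\max_l\phi(x,y_l)<t<\min_{i\neq j}\phi(y_i,y_j).
\]
Then these points form an $(N+1)$-claw of $G_t$, contrary to Lemma~\ref{chain}\ref{G1}. Thus $(X,d)$ has $\GP_{N-1}$.

Finally, suppose that $\dim X\leq k-2$. Apply Theorem~\ref{mazurkiewicz} to $U=(0,1)^k$, to $X\cap U$, and to the points $p\in Z^{-1}$ and $p'\in Z^0$. We obtain a continuum that is contained in $\bigcup_gZ^g$ and meets both $Z^{-1}$ and $Z^0$. This contradicts Theorem~\ref{sierpinski}. Hence $\dim X\geq k-1$.
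\end{proof}

\begin{EX}
The choice $M=4$ and $m=3$ gives $k=5$ and $N=4$. So some subset of $[0,1]^5$ of dimension at least $4$ has a compatible metric with $\GP_3$.
\end{EX}

\section{The largest dimension allowed by the de Groot property}\label{sec_values}

It remains to choose the parameters. Recall that $\Delta(n)$ is the largest covering dimension of a metric space with $\GP_n$.

\begin{THM}\label{main}
For every $n\geq 1$,
\[
\max\Bigl\{\Bigl\lceil \frac{3n}{2}\Bigr\rceil-1,\ 2n-\sqrt{8n}\Bigr\}\leq \Delta(n)\leq 2n-1.
\]
The lower bound is witnessed by complete separable metric spaces.
\end{THM}

\begin{proof}
The upper bound is Theorem~\ref{upper}. If the parameters in \eqref{parameters} satisfy $N\leq n+1$, then the space from Theorem~\ref{lower} has $\GP_n$. By Observation~\ref{completion}, so does its completion. The completion is separable, and its dimension is at least $k-1=2M-m-1$.

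First take $M\coloneqq n+1$ and $m\coloneqq\lfloor n/2\rfloor+2$. Then $m\leq M$ and $M+1<2m$. Hence $N=n+1$, and $k-1=\lceil 3n/2\rceil-1$.

For $n\leq 8$ we have $2n-\sqrt{8n}\leq n\leq\lceil 3n/2\rceil-1$, so there is nothing more to prove. For $n>8$ take
\[
m\coloneqq\bigl\lceil\sqrt{2n+4}\,\bigr\rceil,\qquad q\coloneqq\Bigl\lfloor\frac{n+2}{m}\Bigr\rfloor,\qquad M\coloneqq n+2-q.
\]
Then $1\leq q\leq\frac12\sqrt{2n+4}$ and $m+q\leq n+2$. Thus $m\leq M$ and $M+1\leq n+2$, which gives $N\leq M-1+q=n+1$. Moreover,
\[
k-1=2n+3-2q-m\geq 2n+2-2\sqrt{2n+4}\geq 2n-\sqrt{8n}.\qedhere
\]
\end{proof}

\begin{COR}\label{answer}
Every metric space with $\GP_1$ has covering dimension at most $1$. For every $n\geq 3$ there is a complete separable metric space with $\GP_n$ whose dimension exceeds $n$. Furthermore, $\Delta(n)/n\to 2$ as $n\to\infty$.
\end{COR}

\begin{REM}
By the theorems quoted in the introduction, the spaces in Corollary~\ref{answer} with $n\geq 3$ admit no compatible metric with the Nagata property for $n$, and no compatible totally bounded metric with $\GP_n$. On the other hand, de Groot's theorem shows that all their compact subsets have dimension at most $n$.
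\end{REM}

\begin{REM}
The property $\GP_0$ is the ultrametric inequality, and it implies dimension zero. So de Groot's problem has a positive answer for $n\leq 1$ and a negative answer for $n\geq 3$. For $n=2$ our bounds only give $\Delta(2)\in\{2,3\}$, and we have not decided which value is correct. Nor do we know whether $2n-\Delta(n)$ is unbounded.
\end{REM}

\begin{thebibliography}{99}

\bibitem{BRZ10}
T.~Banakh, D.~Repov\v{s}, and I.~Zarichnyi.
\newblock On metric spaces with the properties of de Groot and Nagata in dimension one.
\newblock {\em Topology Appl.}, 157:643--650, 2010.

\bibitem{Eng89}
R.~Engelking.
\newblock {\em General topology}.
\newblock Heldermann Verlag, Berlin, second edition, 1989.

\bibitem{Eng95}
R.~Engelking.
\newblock {\em Theory of dimensions, finite and infinite}.
\newblock Heldermann Verlag, Lemgo, 1995.

\bibitem{GPPPS}
M.~Gheysens, B.~Pavlica, Ch.~Pech, M.~Pech, and F.~M. Schneider.
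\newblock Echeloned spaces.
\newblock arXiv:2312.11141, 2023.

\bibitem{dGr57}
J.~de~Groot.
\newblock On a metric that characterizes dimension.
\newblock {\em Canad. J. Math.}, 9:511--514, 1957.

\bibitem{Kat58}
M.~Kat\v{e}tov.
\newblock On the relation between the metric and topological dimensions (in Russian).
\newblock {\em Czechoslovak Math. J.}, 8:163--166, 1958.

\bibitem{KP24}
S.~Kumari and V.~G. Pestov.
\newblock Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension.~II.
\newblock {\em ESAIM Probab. Stat.}, 28:132--160, 2024.

\bibitem{NR67}
K.~Nagami and J.~H. Roberts.
\newblock A study of metric-dependent dimension functions.
\newblock {\em Trans. Amer. Math. Soc.}, 129:414--435, 1967.

\bibitem{Nag64}
J.~Nagata.
\newblock On a special metric and dimension.
\newblock {\em Fund. Math.}, 55:181--194, 1964.

\bibitem{Nag05}
J.~Nagata.
\newblock Open problems left in my wake of research.
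\newblock {\em Topology Appl.}, 146/147:5--13, 2005.

\bibitem{Ost65b}
P.~A. Ostrand.
\newblock A conjecture of J.~Nagata on dimension and metrization.
\newblock {\em Bull. Amer. Math. Soc.}, 71:623--625, 1965.

\bibitem{Ost65a}
P.~A. Ostrand.
\newblock Dimension of metric spaces and Hilbert's problem 13.
\newblock {\em Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem{Sit53}
K.~Sitnikov.
\newblock An example of a two-dimensional set in three-dimensional Euclidean space allowing arbitrarily small deformations into a one-dimensional polyhedron and a certain new characteristic of the dimension of sets in Euclidean spaces (in Russian).
\newblock {\em Dokl. Akad. Nauk SSSR}, 88:21--24, 1953.

\end{thebibliography}

\end{document}
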